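\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{assumptionA}{Assumption A}
\newtheorem*{assumptionU}{Assumption U}

\def\E{{\mathbb E}}
\def\PP{{\mathbb P}}
\def\R{{\mathbb R}}
\def\F{{\mathcal F}}
\def\D{{\mathcal D}}
\def\LL{{\mathcal L}}
\def\V{{\mathcal V}}
\def\tr{{\mathrm{Tr}}}
\def\op{{\mathrm{op}}}

\title[Non-exchangeable propagation of chaos via a maximum principle]{A short proof of sharp propagation of chaos for non-exchangeable diffusions via a maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lacker, Yeung and Zhou proved maximum, average and setwise bounds on the relative entropy between the marginals of a non-exchangeable system of diffusions and those of its independent projection. We give a short proof of these bounds under the same assumptions, both on finite horizons and uniformly in time. A martingale decomposition of the drift leads to a hierarchy with a maximum principle, and one explicit supersolution replaces the analysis of first-passage percolation. The argument also removes a prefactor from the original bounds when that prefactor is absent at time zero.
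\end{abstract}

\maketitle

\section{Introduction}

Diffusing particles which start independently do not stay independent once they interact. If each pairwise interaction is weak, a small group of particles should nevertheless remain nearly independent, with an error that reflects how the group sits in the network of interactions. This paper is about a simple way to estimate that error.

The model to keep in mind is
\begin{equation}\label{intro:SDE}
dX^i_t=\Big(b_0(X^i_t)+\sum_{j\ne i}\xi_{ij}\,b(X^i_t,X^j_t)\Big)dt+\sigma\,dB^i_t,\qquad i\in[n]=\{1,\dots,n\},
\end{equation}
where $\xi$ is a nonnegative matrix with row sums at most $1$. For $v\subset[n]$, the error is measured by the entropy $H_t(v)$ of the law of $(X^i_t)_{i\in v}$ relative to a suitable product measure.

\subsection{The exchangeable case}
If $\xi_{ij}=1/(n-1)$ for $i\neq j$ and the initial law is exchangeable, then $H_t(v)=H^k_t$ depends only on $k=|v|$. Lacker \cite{La} obtained the optimal rate $H^k_t=O(k^2/n^2)$ from a hierarchy of inequalities which bound $\frac{d}{dt}H^k_t$ in terms of $H^{k+1}_t-H^k_t$. The hierarchy is solved twice. The first pass gives $k^3/n^2$. Its case $k=3$ controls certain covariances, and a second pass then gives $k^2/n^2$.

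\subsection{The non-exchangeable case}
For general $\xi$, Lacker, Yeung and Zhou \cite{LYZ} derived a hierarchy indexed by subsets of $[n]$ and recognized in it the generator of a first-passage percolation process. They estimated eight functionals of this process, carried out the two passes, and simplified the resulting integrals of matrix exponentials. With $\delta=\max_{ij}\xi_{ij}$, two of their conclusions are
\begin{align}
\max_{|v|=k}H_t(v)&\lesssim(\delta k+1)(\delta k)^2,\label{intro:max}\\
\binom nk^{-1}\sum_{|v|=k}H_t(v)&\lesssim(\delta k+1)\bigg(\frac{k^2}{n^2}\sum_{i,j}\xi_{ij}^2+\frac kn\sum_i\Big(\sum_j(\xi_{ij}^2+\xi_{ji}^2)\Big)^2\bigg),\label{intro:avg}
\end{align}
where \eqref{intro:avg} requires bounded column sums. They also proved a bound for weighted averages and a bound for individual sets.

\subsection{Summary of results}
We prove one estimate, Theorem \ref{th:main}, which bounds $H_t(v)$ by an explicit expression in a resolvent of the truncated interaction matrix. The four main theorems of \cite{LYZ} (Theorems 2.8, 2.10, 2.11 and 2.15 there) follow from it by a few lines of linear algebra each. We keep their hypotheses, including the conditions at time zero and the temperature threshold for the uniform-in-time statements. The percolation inequality \cite[Proposition 2.7]{LYZ}, through which those theorems were first obtained, is neither used nor reproved.

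The proof gives more at no extra cost. The factor $\delta k+1$ may be replaced, in both hypothesis and conclusion, by $\theta k+1$ for any $\theta\in[0,1]$. In particular, it can be deleted from \eqref{intro:max} and \eqref{intro:avg} when the initial entropies vanish.

\subsection{From the hierarchy to a maximum principle}
There are two steps. First, to estimate the force on a particle $i\in v$, we reveal the other particles of $v$ one at a time. The force splits into a martingale and a predictable part. The martingale has second moment $O(\sum_{j\in v}\xi_{ij}^2)$ by orthogonality, so there are no covariances to estimate and no second pass. The predictable part is controlled by entropy increments, in the same way as the force from outside $v$.

Second, we do not solve the hierarchy. We fix a comparison function $\Phi$ and follow the single number
\[
m(t)=\max_{v\neq\emptyset}H_t(v)/\Phi(v).
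\]
At a maximizing set, the increments of $H_t$ can be traded for those of $m(t)\Phi$, and this closes a scalar differential inequality for $m$. For the increments inside $v$, the trade is possible because we reveal the particles in \emph{decreasing order of their influence on $i$}.

The mean field case shows how little computation is involved. There the first step gives
\[
\frac d{dt}H^k_t\le c\Big(\frac{k^2}{n^2}+H^k_t+k\big(H^{k+1}_t-H^k_t\big)1_{k<n}\Big).
\]
Take $\Phi=k^2/n^2$. Since $k((k+1)^2-k^2)\le3k^2$, evaluating at a maximizing $k$ gives $m'\le c(1+4m)$, and hence the optimal rate.

\subsection{Related literature}
The closest work is \cite{LYZ}. Besides the setting and the statements, we take from it the idea of damping the large entries of $\xi$ in a weighted Cauchy--Schwarz inequality; our matrix $R$ is a variant of the one in \cite[Section 6.4]{LYZ}. Our function $\Psi$ is a time-independent counterpart of the expression in \cite[Proposition 5.1(iii)]{LYZ}. No result of that paper is used in our proofs. Grass \cite{Gr} has extended its bounds to Fisher information, relying on the same percolation estimates.

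The bound of a conditional drift by an entropy increment is due to Lacker \cite{La}, and its combination with a log-Sobolev inequality to Lacker and Le Flem \cite{LF}. Wang and Zhao \cite{WZ}, following \cite{WZZ}, split the force into martingale and predictable parts for the sequential system $\xi_{ij}=1_{j<i}/(i-1)$, and close their estimates with an upper envelope. In that system the dynamics supply the order of the particles. Here an order is chosen for each $v$ and $i$ so as to produce a maximum principle. The summation by parts behind this choice is the one familiar from the Lov\'asz extension of a set function \cite{Lo}. Comparison with a supersolution is a classical device, and it is applied to an exchangeable entropy hierarchy in \cite{Co}. Other treatments of exchangeable hierarchies appear in \cite{HR,Wa}.

\subsection{Outline of the paper}
Section \ref{se:main} states the results. Section \ref{se:proof} proves the general bound, and Section \ref{se:concrete} deduces the concrete ones. Appendix \ref{se:appendix} justifies the standard entropy production inequality from which the argument starts.

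\section{Main results}\label{se:main}

\subsection{Notation}
We write $H(\nu\,|\,\mu)=\int\log\frac{d\nu}{d\mu}\,d\nu$ and $I(\nu\,|\,\mu)=\int|\nabla\log\frac{d\nu}{d\mu}|^2\,d\nu$, with the value $\infty$ when these are undefined. Brackets $\langle\cdot,\cdot\rangle$ denote integration or the Euclidean inner product. For $v\subset[n]$, the vector $1_v$ is the indicator of $v$, $\mathbf 1=1_{[n]}$, and $vj=v\cup\{j\}$. Inequalities between vectors or matrices are entrywise. If $P$ is a law on $n$-tuples of paths, then $P^v_t$ and $P^v_{[t]}$ are the laws of the coordinates in $v$ at time $t$ and on $[0,t]$, respectively.

\subsection{The particle system and the assumptions}
Fix $\sigma>0$ and Borel functions $b_0^i$ and $b^{ij}$. Let $P$ be the law of the $(\R^d)^n$-valued solution of
\begin{equation}\label{eq:X}
dX^i_t=\Big(b^i_0(t,X^i_t)+\sum_{j\ne i}\xi_{ij}\,b^{ij}(t,X^i_t,X^j_t)\Big)dt+\sigma\,dB^i_t,\qquad i\in[n],
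\end{equation}
where the $B^i$ are independent Brownian motions. Let $Q$ be the law of the \emph{independent projection}
\begin{equation}\label{eq:Y}
dY^i_t=\bar b^i(t,Y^i_t)\,dt+\sigma\,dB^i_t,\qquad \bar b^i(t,x):=b^i_0(t,x)+\sum_{j\ne i}\xi_{ij}\langle Q^j_t,b^{ij}(t,x,\cdot)\rangle,
\end{equation}
where $Q^j_t=\mathrm{Law}(Y^j_t)$ and $Q_0$ is a product measure. Set
\[
H_t(v)=H(P^v_t\,|\,Q^v_t),\qquad H_{[t]}(v)=H(P^v_{[t]}\,|\,Q^v_{[t]}),
\]
both being zero for $v=\emptyset$. The centered interactions and the total centered force are
\[
Z^{ij}_t=b^{ij}(t,X^i_t,X^j_t)-\langle Q^j_t,b^{ij}(t,X^i_t,\cdot)\rangle,\qquad \beta^i_t=\sum_{j\ne i}\xi_{ij}Z^{ij}_t.
\]
The following assumptions are those of \cite{LYZ}.\footnote{In A(iii) and U(iv), the last variable of $b^{ij}$ is integrated against $Q^j_t$. This is the form used in the proofs of \cite{LYZ}, although the index is printed as $i$ in places there.}

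\begin{assumptionA}
Let $T\in[0,\infty]$.
\begin{enumerate}[(i)]
\item Weak existence and uniqueness in law hold up to time $T$ for \eqref{eq:X} and \eqref{eq:Y}, for every initial law.
\item There is $M<\infty$ such that $\E|Z^{ij}_t|^2\le M$ for all $i\ne j$ and a.e.\ $t\in(0,T)$.
\item There is $\gamma\in(0,\infty)$ such that, for all $i\neq j$, $x\in\R^d$, $t\in(0,T)$ and probability measures $\nu$,
\[
|\langle\nu-Q^j_t,b^{ij}(t,x,\cdot)\rangle|^2\le\gamma H(\nu\,|\,Q^j_t).
\]
\item The matrix $\xi$ is nonnegative, has zero diagonal, and satisfies $\xi\mathbf 1\le\mathbf 1$.
\end{enumerate}
\end{assumptionA}

\begin{assumptionU}\leavevmode
\begin{enumerate}[(i)]
\item Assumption A is satisfied with $T=\infty$.
\item There is $\eta\in(0,\infty)$ such that $H(\cdot\,|\,Q^i_t)\le\eta I(\cdot\,|\,Q^i_t)$ for all $i$ and $t\ge0$.
\item $\sigma^4>24\eta\gamma$.
\item For $i\ne j$, each $b^{ij}(t,x,\cdot)$ is $Q^j_t$-integrable, and both $b^i_0$ and $\langle Q^j_t,b^{ij}(t,x,\cdot)\rangle$ are locally bounded in $(t,x)$. For all $p,t\in(0,\infty)$,
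\begin{gather*}
\int_0^t\E\big[|b^{ij}(s,X^i_s,X^j_s)|^p+|\langle Q^j_s,b^{ij}(s,X^i_s,\cdot)\rangle|^p\big]ds<\infty,\\
\sup_{s\le t}\E\big[|b^i_0(s,X^i_s)|^2+|b^{ij}(s,X^i_s,X^j_s)|^2\big]<\infty.
\end{gather*}
\end{enumerate}
\end{assumptionU}

The product of the one-particle marginals of $Q$ also solves \eqref{eq:Y}, so $Q$ is a product measure by A(i).

\emph{Each theorem below is asserted in two settings.} In the \emph{finite-horizon setting}, Assumption A holds with $T<\infty$, and we put $H_*(v)=H_{[T]}(v)$. In the \emph{uniform setting}, Assumption U holds, and we put $H_*(v)=\sup_{t\ge0}H_t(v)$. Given the constant $C_0\geq 0$ from the hypothesis at time zero, define in these two settings respectively
\begin{equation}\label{def:C}
C=10\Big(C_0+\frac{2MT}{\sigma^2}\Big)e^{6\gamma T/\sigma^2},\qquad\quad C=10\Big(C_0+\frac{8M\eta}{\sigma^4-24\eta\gamma}\Big).
\end{equation}
From here on, $\lesssim$ hides only numerical constants. We fix $\theta\in[0,1]$ and write
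\[
\delta_i=\max_j\xi_{ij},\qquad\delta=\max_i\delta_i\le1,\qquad\widehat\xi_{ij}=\xi_{ij}^2,\qquad S_i=\sum_{j=1}^n(\xi_{ij}^2+\xi_{ji}^2).
\]

\subsection{The resolvent bound}
Let $\lambda=11/10$, and define the matrices
\[
R_{ij}=\min(\xi_{ij},10S_i),\qquad K=(I-R/\lambda)^{-1}=\sum_{p=0}^\infty(R/\lambda)^p.
\]
Since $R\mathbf 1\le\mathbf 1$, the series converges, and
\begin{equation}\label{eq:K}
K\ge I,\qquad K\mathbf 1\le11\cdot\mathbf 1,\qquad RK=\lambda(K-I)\le\lambda K.
\end{equation}

\begin{theorem}\label{th:main}
Let $\Gamma\ge\widehat\xi$ be an $n\times n$ matrix such that
\[
H_0(v)\le C_0(\theta|v|+1)\langle1_v,\Gamma1_v\rangle\quad\text{for all }v\subset[n].
\]
Let $G=K\Gamma K^\top$, and let $g=(G_{11},\dots,G_{nn})$. Then, for all $v\subset[n]$,
\[
H_*(v)\le C(\theta|v|+1)\Psi(v),\qquad\text{where }\ \Psi(v):=\langle1_v,G1_v\rangle+\langle1_v,Kg\rangle.
\]
\end{theorem}

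\subsection{Concrete bounds}
Four choices of $\Gamma$ give the next four theorems. The case $\theta=\delta$ yields Theorems 2.8, 2.10, 2.11 and 2.15 of \cite{LYZ}, in that order.

\begin{theorem}[Maximum entropy]\label{th:max}
If $H_0(v)\le C_0(\theta|v|+1)(\delta|v|)^2$ for all $v$, then
\[
\max_{|v|=k}H_*(v)\lesssim C(\theta k+1)(\delta k)^2,\qquad k\in[n].
\]
\end{theorem}

\begin{theorem}[Weighted average entropy]\label{th:weighted}
Let $\pi\in[0,\infty)^n$ satisfy $\pi^\top\xi\le\pi^\top$ and $\sum_i\pi_i\le1$, and put $\alpha=\sum_i\pi_i\delta_i^2$. Assume $H_0(v)\le C_0(\theta|v|+1)|v|^2\alpha$ for all $v$. If $\V$ is a random subset of $[n]$ with $|\V|\le k$ and $\PP(i\in\V)\le k\pi_i$ for every $i$, then
\[
\E[H_*(\V)]\lesssim C(\theta k+1)k^2\alpha.
\]
\end{theorem}

The remaining results require a bound on the column sums:
\begin{equation}\tag{columns}\label{columns}
\xi^\top\mathbf 1\le\mathbf 1.
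\end{equation}
Under this condition, Theorem \ref{th:weighted} with $\pi_i=1/n$ and $\V$ uniform among sets of size $k$ gives \cite[Corollary 2.9]{LYZ}.

\begin{theorem}[Sharper average entropy]\label{th:avg}
Assume \eqref{columns}, and put $\alpha_1=n^{-1}\sum_iS_i^2$ and $\alpha_2=n^{-2}\sum_{i,j}\xi_{ij}^2$. If $H_0(v)\le C_0(\theta|v|+1)(\alpha_2|v|^2+\alpha_1|v|)$ for all $v$, then
\[
\binom nk^{-1}\sum_{|v|=k}H_*(v)\lesssim C(\theta k+1)(\alpha_2k^2+\alpha_1k),\qquad k\in[n].
\]
\end{theorem}

\begin{theorem}[Setwise entropy]\label{th:set}
Assume \eqref{columns}, and put
\[
q(v)=\sum_{i,j\in v}\xi_{ij}^2+\delta\sum_{i,j\in v}(\xi^\top\xi+\xi\xi^\top)_{ij}+\delta^2|v|.
\]
If $H_0(v)\le C_0(\theta|v|+1)q(v)$ for all $v$, then $H_*(v)\lesssim C(\theta|v|+1)q(v)$ for all $v$.
\end{theorem}

\begin{remark}[Sharpness]
For symmetric $\xi$ and small $T$, the Gaussian example of \cite[Theorem 2.17]{LYZ} has $P_0=Q_0$ and average entropy of order
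\[
\frac{k(k-1)}{n(n-1)}\sum_{i,j}\xi_{ij}^2+\frac{k(n-k)}{n(n-1)}\sum_iS_i^2.
\]
This is comparable to $\alpha_2k^2+\alpha_1k$ for all $2\le k\le n$; when $k>n/2$, use $\sum_iS_i^2\le4\sum_{i,j}\xi_{ij}^2$. So Theorem \ref{th:avg} with $\theta=0$ is sharp on this whole range, whereas \eqref{intro:avg} matches the example only for $k=O(1/\delta)$.
\end{remark}

\section{From the particle system to the resolvent bound}\label{se:proof}

This section proves Theorem \ref{th:main} in both settings at once. In the finite-horizon setting, let $h_t=H_{[t]}$ and $r=0$, and let $\F^v_t$ be generated by $(X^i_s)_{i\in v,\,s\le t}$. In the uniform setting, let $h_t=H_t$ and $r=\sigma^2/(4\eta)$, and let $\F^v_t$ be generated by $(X^i_t)_{i\in v}$. The hypothesis of the theorem gives $H_0([n])<\infty$. It follows that $h_t(v)$ is bounded on bounded time intervals and satisfies, for $s\le t$, the entropy production inequality
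\begin{equation}\label{eq:production}
h_t(v)-h_s(v)\le\int_s^t\Big(\frac{\D_\tau(v)}{\sigma^2}-rh_\tau(v)\Big)d\tau,\qquad\D_t(v):=\sum_{i\in v}\E\big|\E[\beta^i_t\,|\,\F^v_t]\big|^2.
\end{equation}
These standard facts are checked in Appendix \ref{se:appendix}.

\subsection{The hierarchy}
For each $v\subset[n]$ and $i\in v$, fix an enumeration $j_1,\dots,j_k$ of $v$ with
\begin{equation}\label{eq:order}
j_1=i,\qquad R_{ij_2}\ge R_{ij_3}\ge\dots\ge R_{ij_k}.
\end{equation}
For $j\ne i$, let $v_{ij}=\{j_1,\dots,j_{\ell-1}\}$ if $j=j_\ell$, and let $v_{ij}=v$ if $j\notin v$. In both cases $i\in v_{ij}\subset v$ and $j\notin v_{ij}$. Define a linear operator on set functions by
\[
\LL F(v)=\sum_{i\in v}\sum_{j\ne i}R_{ij}\big(F(v_{ij}\cup\{j\})-F(v_{ij})\big).
\]

\begin{lemma}\label{le:hierarchy}
For a.e.\ $t$ and all $v$, we have $\D_t(v)\le11M\sum_{i,j\in v}\xi_{ij}^2+\lambda^2\gamma\,\LL h_t(v)$.
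\end{lemma}

\begin{proof}
Suppose $i\in u$ and $j\notin u$, and let $\nu$ be the conditional law of $X^j_t$ given $\F^u_t$. Then $\E[Z^{ij}_t\,|\,\F^u_t]=\langle\nu-Q^j_t,b^{ij}(t,X^i_t,\cdot)\rangle$, so A(iii) gives
\begin{equation}\label{eq:chain}
\E\big|\E[Z^{ij}_t\,|\,\F^u_t]\big|^2\le\gamma\,\E H(\nu\,|\,Q^j_t)\le\gamma\big(h_t(uj)-h_t(u)\big).
\end{equation}
The last step is the chain rule for entropy relative to the product measure $Q$. In the finite-horizon setting it is preceded by the data processing inequality, which passes from $X^j_t$ to the path of $X^j$.

Now fix $i\in v$, put $\bar Z^{ij}=\E[Z^{ij}_t\,|\,\F^{v_{ij}}_t]$, and write
\[
\E[\beta^i_t\,|\,\F^v_t]=\sum_{j\in v\setminus\{i\}}\xi_{ij}(Z^{ij}_t-\bar Z^{ij})+\sum_{j\ne i}\xi_{ij}\bar Z^{ij}=:U+V.
\]
In the order \eqref{eq:order}, the terms of $U$ are martingale differences, because $Z^{ij_\ell}_t$ is $\F_t^{\{j_1,\dots,j_\ell\}}$-measurable. Hence $\E|U|^2\le M\sum_{j\in v}\xi_{ij}^2$.

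If $\xi_{ij}>0$, then $R_{ij}>0$ and $\xi_{ij}^2/R_{ij}\le\xi_{ij}+\xi_{ij}^2/(10S_i)$. The sum of these ratios over $j$ is at most $\lambda$. By Cauchy--Schwarz and \eqref{eq:chain},
\[
\E|V|^2\le\lambda\sum_{j\ne i}R_{ij}\E|\bar Z^{ij}|^2\le\lambda\gamma\sum_{j\ne i}R_{ij}\big(h_t(v_{ij}\cup\{j\})-h_t(v_{ij})\big).
\]
To finish, use $|U+V|^2\le11|U|^2+\lambda|V|^2$ and sum over $i\in v$.
\end{proof}

\subsection{A maximum principle and a supersolution}
The next lemma is the reason for the order \eqref{eq:order}.

\begin{lemma}\label{le:max}
If $F\ge0$ and $F(v)=0$, then $\LL F(v)\ge-\sum_{i\in v}F(\{i\})$.
\end{lemma}

\begin{proof}
Fix $i\in v$. The terms with $j\notin v$ equal $R_{ij}F(vj)\ge0$. For the others, let $F_\ell=F(\{j_1,\dots,j_\ell\})$, let $a_\ell=R_{ij_\ell}$ for $2\le\ell\le k$, and let $a_{k+1}=0$. Since $1\ge a_2\ge\dots\ge a_{k+1}$,
\[
\sum_{\ell=2}^ka_\ell(F_\ell-F_{\ell-1})=\sum_{\ell=2}^k(a_\ell-a_{\ell+1})F_\ell-a_2F_1\ge-F(\{i\}).\qedhere
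\]
\end{proof}

\begin{lemma}\label{le:super}
The function $\Phi(v)=(\theta|v|+10)\Psi(v)$ satisfies
\[
\LL\Phi(v)+\sum_{i\in v}\Phi(\{i\})\le(2\lambda^2+2)\Phi(v).
\]
\end{lemma}

\begin{proof}
Let $w=(G+G^\top)1_v+2Kg$. This is $K$ times a nonnegative vector, so $Rw\le\lambda w$ by \eqref{eq:K}. Therefore
\[
\langle1_v,Rw\rangle\le\lambda\langle1_v,w\rangle=2\lambda\Psi(v).
\]
For $u\subset v$ and $j\notin u$, using $g\le Kg$,
\[
0\le\Psi(uj)-\Psi(u)=\big((G+G^\top)1_u\big)_j+g_j+(Kg)_j\le w_j.
\]
Since $\theta\le1$, it follows that
\[
\Phi(uj)-\Phi(u)=(\theta|u|+\theta+10)\big(\Psi(uj)-\Psi(u)\big)+\theta\Psi(u)\le\lambda(\theta|v|+10)w_j+\theta\Psi(v).
\]
Take $u=v_{ij}$, multiply by $R_{ij}$ and sum. As $R\mathbf 1\le\mathbf 1$, this gives
\[
\LL\Phi(v)\le2\lambda^2\Phi(v)+\theta|v|\Psi(v)\le(2\lambda^2+1)\Phi(v).
\]
Finally, $\sum_{i\in v}\Phi(\{i\})\le\Phi(v)$ because $G\ge0$.
\end{proof}

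\subsection{Proof of Theorem \ref{th:main}}
By replacing $\Gamma$ with $\Gamma+\varepsilon I$ and letting $\varepsilon\downarrow0$ at the end, we may assume that $\Phi>0$ on nonempty sets. Let
\[
m(t)=\max_{v\ne\emptyset}h_t(v)/\Phi(v).
\]
Since $G\ge\Gamma\ge\widehat\xi$, we have $m(0)\le C_0$ and $11\sum_{i,j\in v}\xi_{ij}^2\le2\Phi(v)$.

By \eqref{eq:production} and the bound $\D_t(v)\le Mn$, each $h_t(v)$ is the sum of a linear and a nonincreasing function of $t$. The same is then true of $m$. So for a.e.\ $t$ these functions are all differentiable, Lemma \ref{le:hierarchy} applies, and $\frac d{dt}h_t\le\sigma^{-2}\D_t-rh_t$.

Fix such a $t$ and a set $v$ attaining $m(t)$. Lemma \ref{le:max} with $F=m(t)\Phi-h_t$, followed by Lemma \ref{le:super}, gives
\[
\LL h_t(v)\le m(t)\Big(\LL\Phi(v)+\sum_{i\in v}\Phi(\{i\})\Big)\le(2\lambda^2+2)\,m(t)\Phi(v).
\]
The nonnegative function $s\mapsto m(s)\Phi(v)-h_s(v)$ vanishes at $s=t$, so $m'(t)\Phi(v)=\frac d{dt}h_t(v)$. Apply Lemma \ref{le:hierarchy}, divide by $\Phi(v)$, and note that $\lambda^2(2\lambda^2+2)<6$. The result is
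\[
m'(t)\le\frac{2M}{\sigma^2}+c\,m(t)\quad\text{for a.e. }t,\qquad c:=\frac{6\gamma}{\sigma^2}-r.
\]
On bounded intervals, $e^{-ct}m(t)$ is again linear plus nonincreasing, so its increments are at most the integrals of its a.e.\ derivative. Hence
\[
m(t)\le C_0e^{ct}+\frac{2M}{\sigma^2}\int_0^te^{cs}\,ds.
\]
In the finite-horizon setting $c=6\gamma/\sigma^2$. In the uniform setting $c=-(\sigma^4-24\eta\gamma)/(4\eta\sigma^2)<0$. In both cases $m(t)\le C/10$, with $C$ as in \eqref{def:C}. Since $\Phi(v)\le10(\theta|v|+1)\Psi(v)$, the theorem follows.\qed

\section{Proofs of the concrete bounds}\label{se:concrete}

In each case we choose $\Gamma$ satisfying the hypotheses of Theorem \ref{th:main} and estimate $\Psi$.

\subsection{Maximum entropy: Proof of Theorem \ref{th:max}}
Take $\Gamma=\delta^2\mathbf 1\mathbf 1^\top$. By \eqref{eq:K}, all entries of $G$ and $Kg$ are $\lesssim\delta^2$. Thus $\Psi(v)\lesssim\delta^2|v|^2$.\qed

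\subsection{Weighted average entropy: Proof of Theorem \ref{th:weighted}}
Take $\Gamma=x\mathbf 1^\top$ with $x_i=\delta_i^2+\alpha$, so that $\Gamma\ge\widehat\xi$ and $\langle1_v,\Gamma1_v\rangle\ge\alpha|v|^2$. By \eqref{eq:K}, $G_{ij}\le11(Kx)_i$ and $Kx\le K^2x$, whence $\Psi(v)\le22|v|\langle1_v,K^2x\rangle$. From $\pi^\top R\le\pi^\top$ we get $\pi^\top K\le11\pi^\top$. Therefore
\[
\E[\Psi(\V)]\le22k^2\langle\pi,K^2x\rangle\lesssim k^2\langle\pi,x\rangle\le2k^2\alpha.
\]
The theorem follows because $\theta|\V|+1\le\theta k+1$.\qed

\subsection{Sharper average entropy: Proof of Theorem \ref{th:avg}}
The operator norm of a nonnegative matrix is at most the geometric mean of its largest row sum and largest column sum. So \eqref{columns} gives
\begin{equation}\label{eq:op}
K^\top\mathbf 1\le11\cdot\mathbf 1,\qquad\|\xi\|_\op\le1,\qquad\|R\|_\op\le1,\qquad\|K\|_\op\le11.
\end{equation}
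Take $\Gamma=\widehat\xi+\alpha_2\mathbf 1\mathbf 1^\top+\alpha_1I$. A uniform set of size $k$ contains a given index with probability $k/n$, and two given indices with probability at most $k^2/n^2$. Using the column sums of $K$, we find
\begin{equation}\label{eq:avgPsi}
\binom nk^{-1}\sum_{|v|=k}\Psi(v)\lesssim\frac{k^2}{n^2}\langle\mathbf 1,\Gamma\mathbf 1\rangle+\frac kn\tr\,G\le2\alpha_2k^2+\alpha_1k+\frac kn\tr\,G.
\end{equation}

It remains to bound $\tr\,G=\sum_{i,j}\Gamma_{ij}(K^\top K)_{ij}$. We claim that every nonempty product of factors $R$ and $R^\top$ has $(i,j)$ entry at most $10(S_i+S_j)$. For one factor, this follows from the definition of $R$. For two or more, row $i$ of the first factor has Euclidean norm at most $\sqrt{S_i}$, column $j$ of the last has norm at most $\sqrt{S_j}$, and the factors in between are contractions. The entry is then at most $\sqrt{S_iS_j}$, which proves the claim.

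Expanding $K^\top K$ as a series now gives $(K^\top K)_{ij}\lesssim S_i+S_j$ for $i\ne j$. Also, $\widehat\xi$ has zero diagonal, and the entries of $K^\top K$ sum to at most $121n$. Hence
\[
\tr\,G\lesssim\sum_{i,j}\xi_{ij}^2(S_i+S_j)+n(\alpha_1+\alpha_2)=n(2\alpha_1+\alpha_2).
\]
Insert this into \eqref{eq:avgPsi}.\qed

\subsection{Setwise entropy: Proof of Theorem \ref{th:set}}
Take $\Gamma=\widehat\xi+\delta(\xi^\top\xi+\xi\xi^\top)+\delta^2I$, so that $\langle1_v,\Gamma1_v\rangle=q(v)$. By the row and column sum bounds, the entries of $\Gamma$ are at most $4\delta^2$. Thus \eqref{eq:K} gives $\langle1_v,Kg\rangle\lesssim\delta^2|v|\le q(v)$.

For the quadratic term, put $N=|\xi1_v|+|\xi^\top1_v|+\delta|v|^{1/2}$, and note that $\delta N^2\le3q(v)$. From $0\le\widehat\xi\le\delta\xi$ and \eqref{eq:op},
\[
|\Gamma1_v|\le2\delta N,\qquad|\Gamma^\top1_v|\le2\delta N,\qquad\|\Gamma\|_\op\le4\delta.
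\]
Write $K^\top1_v=1_v+y$, where $y=\lambda^{-1}K^\top R^\top1_v$ satisfies $|y|\le10|\xi^\top1_v|\le10N$. Then
\[
\langle1_v,G1_v\rangle=\langle1_v+y,\Gamma(1_v+y)\rangle\le q(v)+4\delta N|y|+4\delta|y|^2\lesssim q(v).
\]
Hence $\Psi(v)\lesssim q(v)$.\qed

\appendix

\section{The entropy production inequality}\label{se:appendix}

We justify \eqref{eq:production} when $H_0([n])<\infty$. This material is standard; compare \cite[Section 4]{La} and \cite[Section 3]{LF}.

\subsection{Path laws}
We show that
\begin{equation}\label{eq:girsanov}
H_{[t]}(v)=H_0(v)+\frac1{2\sigma^2}\int_0^t\D_s(v)\,ds,\qquad t\le T<\infty.
\end{equation}
This gives \eqref{eq:production} in the finite-horizon setting. By data processing, it also gives the local boundedness of $h_t(v)$ in both settings.

Let $X$ be the canonical process. Under $Q$, the formula $\sigma W^i_t=X^i_t-X^i_0-\int_0^t\bar b^i(s,X^i_s)\,ds$ defines independent Brownian motions. Conditioning on $X^i_t$ and using the Gibbs variational principle with A(iii), we get
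\[
\log\E_Qe^{a\cdot Z^{ij}_t}\le\sup_{z\ge0}\big(|a|\sqrt{\gamma z}-z\big)=\gamma|a|^2/4,\qquad a\in\R^d.
\]
Thus $\sup_{0<t<T}\E_Qe^{\kappa|\beta_t|^2}<\infty$ for some $\kappa>0$. By Jensen's inequality, Novikov's condition for $\beta/\sigma$ holds on all sufficiently short time intervals. By \cite[Corollary 3.5.14]{KS}, the solution of
\begin{equation}\label{eq:L}
dL_t=\sigma^{-1}L_t\sum_{i=1}^n\beta^i_t\cdot dW^i_t,\qquad L_0=\frac{dP_0}{dQ_0}(X_0),
\end{equation}
is therefore a $Q$-martingale. Girsanov's theorem and uniqueness for \eqref{eq:X} show that $L_t=dP_{[t]}/dQ_{[t]}$, and that $B=W-\sigma^{-1}\int_0^\cdot\beta_s\,ds$ is a $P$-Brownian motion. By A(ii),
\[
\E_Q[L_T\log L_T]=H_0([n])+\frac1{2\sigma^2}\E_P\int_0^T|\beta_t|^2dt<\infty.
\]
Doob's $L\log L$ inequality and the Burkholder--Davis--Gundy (BDG) inequality then show that $\phi=L\beta$ has finite norm $\E_Q[(\int_0^T|\phi_t|^2dt)^{1/2}]$.

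Now integrate out the coordinates outside $v$ under the product measure $Q$. This operation annihilates $\int\phi^i\cdot dW^i$ for $i\notin v$, and it commutes with the stochastic integral for $i\in v$. Both facts are immediate for bounded simple integrands, and they extend by density in the above norm, using BDG and Jensen. So \eqref{eq:L} and Bayes' rule show that $L^v_t=dP^v_{[t]}/dQ^v_{[t]}$ satisfies
\[
dL^v_t=\sigma^{-1}L^v_t\sum_{i\in v}\widehat\beta^i_t\cdot dW^i_t,\qquad\widehat\beta^i_t:=\E_P[\beta^i_t\,|\,\F^v_t].
\]
Under $P$ the process $L^v$ is positive, and It\^o's formula gives
\[
d\log L^v_t=\sum_{i\in v}\Big(\sigma^{-1}\widehat\beta^i_t\cdot dB^i_t+\sigma^{-2}\big(\widehat\beta^i_t\cdot\beta^i_t-\tfrac12|\widehat\beta^i_t|^2\big)dt\Big).
\]
Taking $P$-expectations proves \eqref{eq:girsanov}.

\subsection{Time marginals}
We use the entropy inequality for two Fokker--Planck equations \cite[Lemma 3.1]{LF} in the following form. For $\ell=1,2$, let $(\mu^\ell_t)_{t\geq 0}$ be a weakly continuous flow of probability measures on a Euclidean space which solves
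\[
\partial_t\mu^\ell=-\mathrm{div}(a^\ell\mu^\ell)+\tfrac{\sigma^2}2\Delta\mu^\ell
\]
in the weak sense. Suppose that $a^2$ is locally bounded, that $a^1$ is locally in $L^p(\mu^1_t(dx)\,dt)$ for every $p<\infty$, and that $\sup_{s\le t}\langle\mu^1_s,|a^1_s|^2\rangle$ and $\int_0^t\langle\mu^1_s,|a^2_s|^2\rangle\,ds$ are finite for every $t$. Then, for $s\le t$,
\[
H(\mu^1_t\,|\,\mu^2_t)+\frac{\sigma^2}4\int_s^tI(\mu^1_\tau\,|\,\mu^2_\tau)\,d\tau\le H(\mu^1_s\,|\,\mu^2_s)+\frac1{\sigma^2}\int_s^t\langle\mu^1_\tau,|a^1_\tau-a^2_\tau|^2\rangle\,d\tau.
\]

By It\^o's formula and conditioning, the flows $\mu^1_t=P^v_t$ and $\mu^2_t=Q^v_t$ solve such equations, with drifts
\[
a^{2,i}_t(x)=\bar b^i(t,x_i),\qquad a^{1,i}_t(x)=\bar b^i(t,x_i)+\E\big[\beta^i_t\,\big|\,(X^j_t)_{j\in v}=x\big],\qquad i\in v.
\]
The conditions on the drifts follow from U(iv) and conditional Jensen. We have $\langle\mu^1_t,|a^1_t-a^2_t|^2\rangle=\D_t(v)$. Finally, the log-Sobolev inequality U(ii) passes to products with the same constant \cite[Proposition 5.2.7]{BGL}, so $I(P^v_t\,|\,Q^v_t)\ge H_t(v)/\eta$. This proves \eqref{eq:production} with $r=\sigma^2/(4\eta)$.

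\end{document}
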